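\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\epsilon}{\varepsilon}

\title{Invisible tricorns from stable basins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lodge and Mukherjee found infinitely many invisible Tricorn components among real quartic Newton maps and among antipode-preserving cubic maps. We give a shorter proof of both of their theorems. Invisibility follows from one observation: a fixed attracting basin whose boundary misses the parabolic cycle cannot jump in size under perturbation. The required Newton maps come from the intermediate value theorem, in place of Thurston's characterization of rational maps.
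\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a rational map commutes with an antiholomorphic involution $\sigma$, and has two free critical points which $\sigma$ exchanges. Milnor \cite{M00} observed that families of such maps resemble the Tricorn, the connectedness locus of $\bar z^2+c$. Lodge and Mukherjee \cite{LM} studied two examples.

The first, $\mathcal N_4^*$, consists of the Newton maps $N_a$ of the polynomials
\[
p_a(z)=(z^2-1)(z-a)(z-\bar a),\qquad a\in\cU=\{\im a>0,\ 2(\im a)^2>(\re a)^2+2\}.
\]
Here $\sigma(z)=\bar z$, and the free critical points are the two non-real zeros of $p_a''$. The \emph{symmetry locus} is $\cU\cap i\R$, where $N_a$ is odd. The second, $\mathcal A_3$, is due to Bonifant, Buff and Milnor \cite{BBM1}. It consists of the maps
\[
f_q(z)=z^2\frac{q-z}{1+\bar qz},
\]
with $\sigma(z)=-1/\bar z$. The hyperbolic parameter $q=0$ plays no role, and we omit it. In both families the other critical points are fixed. We call them \emph{sinks}: they are $\pm1,a,\bar a$ and $0,\infty$ respectively.

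A cycle of period greater than one is \emph{symmetric} if $\sigma$ preserves it. Hyperbolic components are of four kinds. In a \emph{principal} component the free critical points lie in immediate basins of sinks, and in a \emph{capture} component they reach these basins later. In a \emph{Mandelbrot} component they converge to two further attracting cycles. In a \emph{Tricorn} component they converge to one symmetric cycle. A \emph{center} is a postcritically finite hyperbolic parameter. The unbounded Tricorn components of $\mathcal A_3$ are called \emph{tongues}.

A parameter is \emph{simple parabolic} if it has a symmetric parabolic cycle with one petal at each point. A \emph{parabolic arc} is a connected component of the set of such parameters of a given period. It lies on the boundary of one Tricorn component $H$, and is parametrized by the critical Ecalle height $h\in\R$. A point of the arc is \emph{bifurcating} if it lies on the boundary of a Mandelbrot component. The \emph{non-bifurcating sub-arc} is the largest open sub-arc around $h=0$ with no bifurcating points. Section~\ref{s:arcs} justifies these notions. As in \cite{LM}, the arc is \emph{visible} if its non-bifurcating sub-arc meets the boundary of a hyperbolic component other than $H$, and \emph{invisible} otherwise. The component $H$ is \emph{invisible} if all its arcs are.

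\begin{theorem}[Invisibility in $\mathcal N_4^*$, \cite{LM}]\label{t:newton}
For every $n\ge2$, the family $\mathcal N_4^*$ has a Tricorn component $H^{(n)}$ of period $2n$, centered on the symmetry locus, with the following properties.
\begin{enumerate}
\item Its boundary contains exactly three parabolic arcs. Two are visible and one is invisible.
\item Each neighborhood of the invisible arc meets infinitely many capture components and infinitely many invisible Tricorn components.
\end{enumerate}
\end{theorem}

\begin{theorem}[Invisibility in $\mathcal A_3$, \cite{LM}]\label{t:antipode}
The bounded parabolic arc of any tongue is invisible. Each neighborhood of its non-bifurcating sub-arc meets infinitely many capture components and infinitely many bounded invisible Tricorn components.
\end{theorem}

The proof in \cite{LM} builds the centers from subdivision rules, using Thurston's theorem, the obstruction theory of Pilgrim and Tan, and a theorem of Pilgrim on touching Fatou components. For invisibility, it uses local connectivity to find a path of Julia points across an Ecalle cylinder, and transfers this path to the parameter plane by parabolic implosion.

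Here the centers come from a unimodal interval map, and invisibility comes from the stability of an expanding basin boundary (Lemma~\ref{l:stable}). Theorem~\ref{t:newton} then needs no realization theorem, no local connectivity, and no study of the boundaries of the periodic Fatou components or of their roots and co-roots. Parabolic implosion enters through one limit formula, used only for the visible arcs and for the accumulation statement in Theorem~\ref{t:antipode}. No result of \cite{LM} is assumed. For Theorem~\ref{t:antipode} we take the description of tongues from \cite{BBM1} and the draft \cite{BBM3}, as \cite{LM} does.

Several ideas are borrowed. From \cite{LM} come the principle that visibility depends on whether the parabolic cycle touches a fixed basin, the orbit pattern of the centers, the use of implosion to find nearby hyperbolic parameters, and the comparison of periods in Section~\ref{s:last}. Ecalle heights and parabolic arcs were developed for multicorns in \cite{NS,HS,MNS,IM}; see \cite{IK} for later work on accessibility. Section~\ref{s:arcs} adapts that background to our families, and uses Epstein's method \cite{E} for transversality. The stability of expanding sets is classical. For parabolic cycles and capture components in holomorphic families, compare \cite{CWY}.

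Part~1 treats $\mathcal N_4^*$. Sections~\ref{s:sym} and~\ref{s:arcs} contain background, Section~\ref{s:real} constructs $H^{(n)}$, Section~\ref{s:vis} gives the criteria for invisibility and visibility, and Section~\ref{s:proof} proves Theorem~\ref{t:newton}. Unless a family is named, Sections~\ref{s:sym}, \ref{s:arcs} and~\ref{s:vis} apply to both. Part~2 adds what is needed for Theorem~\ref{t:antipode}.

\part{The family $\mathcal N_4^*$}

\section{Symmetric cycles and fixed basins}\label{s:sym}

Write $f=f_\lambda$ for a map of either family, $c$ and $\sigma(c)$ for its free critical points, and $B_\xi$ for the immediate basin of a sink $\xi$. All critical points are simple. We denote the upper and lower half-planes by $\HH^\pm$, and take $c\in\HH^+$ in the Newton family. Powers of maps are iterates. When a period $2n$ is understood, we put
\[
g=\sigma\circ f^n,\qquad F=g^2=f^{2n}.
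\]

\begin{lemma}[Symmetric Cycles]\label{l:sym}\leavevmode
\begin{enumerate}
\item In $\mathcal N_4^*$, an orbit converging to a symmetric cycle avoids $\hat\R=\R\cup\{\infty\}$, and the cycle avoids $\overline{B_a}\cup\overline{B_{\bar a}}$.
\item A symmetric cycle has even period $2n$, its points are fixed by $g$, and its multiplier is real and non-negative.
\item A non-repelling symmetric cycle attracts both free critical points and has at most two petals at each point. All other cycles, except the sinks, are then repelling.
\item On the boundary of a Tricorn component of period $2n$, every map has a symmetric parabolic cycle of period $2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polynomial $p_a$ is convex on $\R$, so every orbit in $\hat\R$ converges to $\pm1$ or lands on $\infty$. Hence $B_a\subset\HH^+$ and $B_{\bar a}\subset\HH^-$, while a symmetric cycle meets both half-planes.

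(2) The involution $\sigma$ acts freely on the cycle and commutes with $f$, so it acts as a half-turn. The multiplier is $|\partial g/\partial\bar z|^2$.

(3) The cycle is attracting or has multiplier $1$. Each of its cycles of immediate basins contains a free critical point, and the two free critical orbits are symmetric. No critical orbit remains for another non-repelling cycle.

(4) A limit of the attracting cycles is non-repelling and is not a sink. It is not attracting, so its multiplier is $1$. A fixed point of multiplier $1$ has the same multiplicity for all iterates, so the period does not drop.
\end{proof}

We use the following standard facts \cite[Theorems 9.3 and 18.10]{M06}, \cite[Lemma B.1]{GM}. The inverse B\"ottcher map at a sink $\xi$ satisfies $f(\varphi(w))=\varphi(w^2)$. It extends to $\D$ exactly when $B_\xi$ contains no free critical point, and it is then an isomorphism onto $B_\xi$. In that case each periodic internal ray lands at a repelling or parabolic periodic point. Landing at a repelling point is \emph{stable}: for nearby maps, the same ray lands at the continuation of that point.

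\section{Boundaries of Tricorn components}\label{s:arcs}

\begin{lemma}[Transversality]\label{l:trans}
If $z_0$ belongs to a symmetric parabolic cycle of $f_{\lambda_0}$ of period $2n$, then $\lambda\mapsto F_\lambda(z_0)$ has non-zero differential at $\lambda_0$.
\end{lemma}

\begin{proof}
Treat $\lambda$ and $\bar\lambda$ as independent complex variables, and suppose that the differential vanishes. Let $X$ consist of the cycle and the fixed points, together with the zeros and poles in the case of $\mathcal A_3$. Let $Y$ be $X$ together with the two free critical values, so that $|Y|=|X|+2$.

A vector in $\C^3$ prescribes velocities for $\lambda$, $\bar\lambda$ and $z_0$. It determines a variation $\dot f$ and a vector field $w$ on $Y$, as follows. Off the cycle, $w$ is the velocity of the point in question. Along the cycle it is defined by
\begin{equation}\label{e:w}
w\circ f=\dot f+f'w,
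\end{equation}
which closes up because the multiplier is $1$ and $\dot F(z_0)=0$. Extend $w$ to a smooth vector field, holomorphic near $Y$, and put $\tilde w=(w\circ f-\dot f)/f'$. The numerator vanishes at the critical points, so $\tilde w$ is smooth, and $\bar\partial\tilde w=f^*\bar\partial w$. Also $\tilde w=w$ on $X$. At a sink both equal $-\dot f'/f''$, and elsewhere this is \eqref{e:w}.

Let $\cQ(X)$ be the space of quadratic differentials with at most simple poles, all in $X$. For $Q\in\cQ(X)$, Stokes' theorem gives
\[
\int Q\,\bar\partial w=\int Q\,\bar\partial\tilde w=\int f_*Q\,\bar\partial w .
\]
Thus $w$ annihilates the image of $1-f_*:\cQ(X)\to\cQ(Y)$. This operator is injective. Indeed, if $f_*Q=Q$, then the finite measure $|Q|\le f_*|Q|$ is invariant, so it vanishes near a sink. The image therefore has codimension two, and some non-zero vector of $\C^3$ gives a field $w$ that annihilates all of $\cQ(Y)$.

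This $w$ agrees on $Y$ with a M\"obius vector field. In $\mathcal N_4^*$ it vanishes at $\pm1$ and $\infty$. In $\mathcal A_3$ it vanishes at $0$ and $\infty$ and preserves the product of the other two fixed points, which is always $1$. In both cases $w=0$ on $Y$. But $w|_X$ determines the three velocities, a contradiction.
\end{proof}

At a simple parabolic parameter $\lambda_0$ of period $2n$, let $U$ be the immediate basin containing $c$. The only critical point of $g:U\to U$ is $c$. Let $z_0$ be the parabolic point that attracts $U$, and let $\tau$ be the holomorphic index of $F$ at $z_0$. For $\lambda$ near $\lambda_0$, the point $z_0$ splits into fixed points $z_1,z_2$ of $F$. When these are distinct, their multipliers satisfy
\begin{equation}\label{e:index}
\frac1{1-\rho_1}+\frac1{1-\rho_2}\longrightarrow\tau\qquad(\lambda\to\lambda_0).
\end{equation}
Put $t(\lambda)=-(\rho_1-\rho_2)^2/16\pi^2$.

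\begin{proposition}[The Two Sides of an Arc]\label{p:local}\leavevmode
\begin{enumerate}
\item Near $\lambda_0$, the function $t$ is a real-analytic submersion to $\R$. Its zeros are the simple parabolic parameters of period $2n$. The side $t<0$ lies in a Tricorn component $H$ of period $2n$. On the side $t>0$ we have $\rho_2=\bar\rho_1$. In particular, $\tau$ is real.
\item No other Tricorn component has $\lambda_0$ on its boundary. If a Mandelbrot component does, then its period is $2n$ and $\tau\ge1$.
\item If centers of Tricorn components converge to $\lambda_0$, their periods tend to infinity.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to a non-vanishing factor, $t$ is the discriminant of $(z-z_1)(z-z_2)$. Its differential at $\lambda_0$ is a non-zero multiple of that of $F_\lambda(z_0)$, so $dt\ne0$ by Lemma~\ref{l:trans}. If $g$ fixes $z_1$ and $z_2$, both multipliers are real and $t\le0$. If $g$ exchanges them, the multipliers are conjugate and $t\ge0$. For $t<0$, one multiplier is less than $1$ by \eqref{e:index}. This gives (1).

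Fix $m>1$. By Lemma~\ref{l:sym}(3), attracting cycles of period $m$ can converge, as $\lambda\to\lambda_0$, only to the parabolic cycle. Since $z_0$ is a double fixed point of $F^m$, they eventually pass through $z_1$ or $z_2$. This gives (2) and (3); the bound on $\tau$ holds because $|\rho|<1$ implies $\re\frac1{1-\rho}>\frac12$.
\end{proof}

Let $T(\zeta)=\bar\zeta+\frac12$. The attracting Fatou coordinate $\Phi:U\to\C$ and the inverse repelling Fatou coordinate $\Psi:\C\to\hat\C$ can be chosen so that
\[
\Phi\circ g=T\circ\Phi,\qquad g\circ\Psi=\Psi\circ T,
\]
and each is then unique up to a real translation \cite[Lemma 2.3]{HS}. As $\im\zeta\to\pm\infty$, the function $\Phi(\Psi(\zeta))-\zeta$ tends to constants $e_\pm$ with $e_--e_+=2\pi i(1-\tau)$ \cite{S00}. By symmetry $e_-=\bar e_+$. So we may normalize by
\begin{equation}\label{e:norm}
\Phi(c)=ih\quad(h\in\R),\qquad e_\pm=\mp i\pi(1-\tau).
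\end{equation}
The number $h$ is the \emph{critical Ecalle height}. These data vary continuously along a parabolic arc. Every non-constant backward $F$-orbit converging to $z_0$ has the form $(\Psi(\zeta-m))_{m\ge0}$ for a unique $\zeta$, which we call its \emph{repelling coordinate}.

\begin{proposition}[Parabolic Arcs]\label{p:arc}
The height maps each parabolic arc homeomorphically onto $\R$. Denote the inverse by $h\mapsto\lambda(h)$. There are conjugacies $\Theta_h$ from $f_{\lambda(0)}$ to $f_{\lambda(h)}$ which depend continuously on $h$, commute with $\sigma$, and are conformal on the basins of the sinks.
\end{proposition}

\begin{proof}
We follow \cite[Theorem 3.2]{MNS}. The quasiconformal map $\zeta\mapsto\zeta+is\cos(2\pi\re\zeta)$, $s\in\R$, commutes with $T$. Pull its Beltrami form back by $\Phi$, spread it over the parabolic basin by $f$, and extend it by zero. The result is invariant under $f$ and $\sigma$. A suitably normalized straightening conjugates $f$ to another map of the same family, since each family is characterized by its degree, its symmetry and its configuration of critical points.

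This gives a continuous path of simple parabolic parameters on which the height increases by $s$. The arc is a connected $1$-manifold by Proposition~\ref{p:local}. The path is injective, so its image is open in the arc. The image is closed because the height is continuous.
\end{proof}

Write $\Psi_h$ for $\Psi$ at $\lambda(h)$. Acting on backward orbits, $\Theta_h$ induces a homeomorphism $\tilde\Theta_h$ of $\C$ with $\Theta_h\circ\Psi_0=\Psi_h\circ\tilde\Theta_h$. It commutes with $T$ and is continuous in $h$. Moving transversally to the arc, we extend $\lambda(h)$ to coordinates $\lambda(h,t)$ on a neighborhood of it.

The next lemma shows that the non-bifurcating sub-arc is well defined. Compare \cite[\S7]{HS} and the modulus estimates of \cite{BE}.

\begin{lemma}[Height Zero]\label{l:zero}
At $\lambda(0)$ we have $\tau<1$. Hence no point of the arc near $\lambda(0)$ is bifurcating.
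\end{lemma}

\begin{proof}
When $h=0$, the function $\Phi$ is real at the critical values of $F|_U$. By pulling back, the inverse of $\Phi$ therefore extends from a right half-plane to each of $\HH^\pm$. The backward orbit $\Phi^{-1}(\zeta-m)$ converges to $z_0$ when $|\im\zeta|$ is large, hence for all $\zeta\in\HH^\pm$ by Vitali's theorem. Let $k_\pm(\zeta)$ be its repelling coordinate. Since $\Phi\circ\Psi\circ k_\pm=\mathrm{id}$, the maps $k_\pm$ are univalent and have disjoint images.

Under $e^{2\pi i\zeta}$, these images give disjoint simply connected neighborhoods of $0$ and $\infty$. By \eqref{e:norm}, each has conformal radius $e^{-2\pi^2(1-\tau)}$. Lavrentiev's inequality \cite{L} says that the product of the radii of two such domains is at most $1$, with equality only for complementary round discs. Both images lie in $\Psi^{-1}(U)$, which is not dense. So $\tau<1$, and Proposition~\ref{p:local}(2) applies.
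\end{proof}

The last result of this section is needed only for the word ``exactly'' in Theorem~\ref{t:newton}. It uses the Koenigs ratio of \cite{NS} and the convergence of Koenigs coordinates to Fatou coordinates (compare \cite{U}).

\begin{proposition}[Number of Arcs]\label{p:three}
A Tricorn component $H$ of $\mathcal N_4^*$ has at most three parabolic arcs.
\end{proposition}

\begin{proof}
Newton maps have connected Julia sets \cite{S09}. For a parameter in $H$ with multiplier $\rho>0$, let $\kappa$ be the Koenigs function of $F$ on the immediate basin $U\ni c$. The maximal linearization disc has $c$ on its boundary, so we can take $\kappa(c)=1$. Then $\kappa\circ g=\chi\bar\kappa$, with $|\chi|^2=\rho$. The number $\chi$ determines $g|_U$ up to conformal conjugacy, because the conjugacy between linearization discs matches the critical values and so extends by successive lifts.

By \cite[Theorem 9.3]{M12}, a hyperbolic map with connected Julia set and marked fixed points is determined within its hyperbolic component by its normalized Blaschke model. Here the normalization is a choice among the three boundary fixed points of the degree four model of $F|_U$. So $\chi$ takes each value at most three times on $H$.

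Now let the parameter tend to a point $\lambda(h)$ of an arc, from the side $t<0$. In a M\"obius coordinate that puts the repelling point $z_2$ at infinity, $F(w)=w/\rho_2+1+O(1/w)$ uniformly, and $\rho_2\downarrow1$. So a fixed right half-plane is mapped univalently into itself. It contains $w_0=F^j(c)$ and $g(w_0)$ for a fixed large $j$, and $\kappa$ is univalent on it. The univalent functions
\[
L=\frac{\kappa-\kappa(w_0)}{(\rho-1)\kappa(w_0)}
\]
satisfy $L(w_0)=0$ and $L\circ F=\rho L+1$. They form a normal family, and every limit is a Fatou coordinate. Evaluating at $g(w_0)$ gives
\[
(\chi-1)/(\rho-1)\longrightarrow\tfrac12-2ih .
\]
On a thin strip $|h|\le1$, $-\epsilon\le t<0$, the function $\im\chi$ thus has opposite signs on the sides $h=\pm1$, and $\chi\to1$ uniformly as $t\to0$. By the Poincar\'e--Miranda theorem, applied to $\im\chi$ and $|\chi|$, every real number slightly less than $1$ is a value of $\chi$ on this strip. Distinct arcs give disjoint strips.
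\end{proof}

\section{Constructing Tricorn components on the symmetry locus}\label{s:real}

Fix $n\ge2$. For $a=ib$ with $b>1$, put $\beta=\sqrt{2/(b^2-1)}$ and $z=ix/\beta$. Then $N_a$ becomes the Newton map of $x^4-2x^2-\mu$,
\[
M(x)=\frac{3x^4-2x^2+\mu}{4x(x^2-1)},\qquad \mu=\frac{4b^2}{(b^2-1)^2}\in(0,\infty).
\]
In this coordinate $\sigma(x)=-\bar x$ and $c=1/\sqrt3$. The sinks $z=\mp1$ become $\pm i\beta$, and $z=a$ becomes the real point $b\beta>1$. The extended real $x$-axis is invariant, so
\begin{equation}\label{e:half}
B_{i\beta}\subset\{\im x>0\},\qquad B_{-i\beta}\subset\{\im x<0\}.
\end{equation}

For $\mu\ge0$ and $0<x<1$ we have $M(x)<x$ and $\partial_\mu M<0$, and $M'(x)$ has the sign of $c-x$. For $\mu>0$, the map $M$ tends to $-\infty$ at both ends of $(0,1)$.

At $\mu=0$ the whole orbit of $c$ is positive, while $M(c)=0$ at $\mu=1/3$. Let $[0,\mu_*)$ be the maximal interval on which $M^j(c)>0$ for $1\le j<n$. For $0<\mu<\mu_*$, define
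\[
I_\mu=\{x\in(0,1): M^j(x)>0\text{ for }1\le j<n\},\qquad G=-M^n .
\]
Thus $g=G$ on the real axis and $F=G^2$. For $x\in I_\mu$, the points $M(x),\dots,M^{n-1}(x)$ lie in $(0,c)$, where $M$ increases. Hence $I_\mu$ is an open interval around $c$ that shrinks as $\mu$ grows, and on it
\begin{equation}\label{e:G}
\operatorname{sign}G'(x)=\operatorname{sign}(x-c),\qquad \partial_\mu G>0,\qquad G\to+\infty\text{ at both ends}.
\end{equation}

\begin{proposition}[The Component $H^{(n)}$]\label{p:real}
There is a Tricorn component $H^{(n)}$ of period $2n$ containing an interval $(\mu_-,\mu_+)$ and centered in it, where $0<\mu_-<\mu_+<\mu_*$. As $\mu\to\mu_\pm$, the attracting fixed point of $G$ in $I_\mu$ tends to a parabolic point $x_\pm\in I_{\mu_\pm}$, and $x_-<c<x_+$. There is one petal at $x_+$, and there are two at $x_-$.
\end{proposition}

\begin{proof}
The value $G(c)$ is negative at $\mu=0$. It increases to $+\infty$ as $\mu\to\mu_*$, because $M^{n-1}(c)\downarrow0$. So $G(c)=c$ for some $\mu$. The orbit of $c$ then consists of $n$ distinct positive points followed by their negatives. This is a center of a Tricorn component $H^{(n)}$ of period $2n$.

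Continue the fixed point $x(\mu)$ of $G$ over the maximal interval $(\mu_-,\mu_+)$ on which it attracts. This interval lies between the parameters at which $G(c)$ equals the poles $0$ and $1$, since those are not hyperbolic. We have $x'(\mu)=\partial_\mu G/(1-G')>0$. So the limits $x_-<c<x_+$ exist, and \eqref{e:G} gives $x_\pm\in I_{\mu_\pm}$ and $G'(x_\pm)=\pm1$.

At $x_+$, the map $G=-M^n$ preserves each petal. Each cycle of immediate parabolic basins is therefore invariant under $x\mapsto-x$, and contains both $c$ and $-c$. So there is one petal. At $x_-$, the map $G$ exchanges the petals in pairs, so there are two by Lemma~\ref{l:sym}(3).
\end{proof}

The invisible arc will pass through $\mu_+$. The two visible arcs will be found near $\mu_-$.

\begin{lemma}[An Invariant Ray]\label{l:ray}
For $\mu\in[\mu_-,\mu_+)$, the basin $B_{i\beta}$ has a $g$-invariant internal ray, of angle independent of $\mu$, whose landing point tends to $x_-$ as $\mu\to\mu_-$.
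\end{lemma}

\begin{proof}
Let $V$ be the open first quadrant and let $S=\{\im x>0\}\setminus[i\beta,i\infty)$. The domain $S$ is simply connected and contains no critical value. So the inverse of $M:(0,c)\to(-\infty,M(c))$ continues to a branch $\psi$ of $M^{-1}$ on $S$. Since $M(\partial V)\subset\hat\R\cup[i\beta,i\infty)$ misses $S$, we have $\psi(S)\subset V$.

Near infinity in the second quadrant, $\psi$ is the local inverse of $M$ at the pole $0$. That inverse sends the far end of the slit into $(0,i\beta)\subset B_{i\beta}$. The slit is the internal ray of angle $0$, so $S\cap B_{i\beta}$ is connected, and $\psi$ maps it into $B_{i\beta}$.

Orient angles so that $V\cap B_{i\beta}$ is the half-disc $0<\theta<1/2$. Then $\psi$ halves angles in $(0,1)$, and $\sigma$ sends $\theta$ to $1-\theta$. Thus the branch
\[
k=\psi^n\circ\sigma:V\to V
\]
of $g^{-1}$ preserves the ray of angle $1/(2^n+1)$ and moves its points toward its landing point. The landing point is therefore the Denjoy--Wolff point of $k^2$.

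At $\mu_-$, the map $k^2$ extends across $x_-\in\partial V$ and fixes it with derivative $1$. By the Julia--Wolff theorem, $x_-$ is its Denjoy--Wolff point. The lemma follows from Heins' theorem \cite{He}: the Denjoy--Wolff point of a holomorphic self-map of the disc, other than the identity, depends continuously on the map.
\end{proof}

\begin{proposition}[A Ray Landing on a Simple Parabolic Cycle]\label{p:fold}
At some simple parabolic parameter on $\partial H^{(n)}$, a $g$-invariant internal ray of $B_{-1}$ lands on the parabolic cycle.
\end{proposition}

\begin{proof}
Return to the coordinates $z=u+iv$ and $a=\epsilon+ib$, and work near the pair $(z_-,a_-)$ corresponding to $(x_-,\mu_-)$. There the differential of $g$ is complex conjugation. So the equation $\im(g(z)-z)=0$ can be solved for $v$. This gives points $z(u,a)$ and a real function $d(u,a)=g(z)-z$, whose zeros are the fixed points of $g$. At $z=z(u,a)$,
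\[
F(z)-z=d+\bigl(g(z+d)-g(z)\bigr)=(2+o(1))\,d .
\]
Hence the order of a zero of $d(\cdot,a)$ is its multiplicity as a fixed point of $F$. Also, by Lemma~\ref{l:trans}, the differential of $d$ in $a$ is non-zero.

The reflection $z\mapsto-\bar z$ gives $d(-u,-\bar a)=-d(u,a)$. So $d(0,ib)=0$, and therefore $\partial_\epsilon d\ne0$. The fixed points of $g$ thus form a graph $\epsilon=E(u,b)$, with $E$ odd in $u$. Since $z_-$ is a triple fixed point, $E_{uuu}\ne0$. It follows that $E_{uu}\neq0$ for small $u\ne0$.

Fix $b$ corresponding to some $\mu$ slightly larger than $\mu_-$. At $\epsilon=0$ the attracting point has $u=0$, and the ray of Lemma~\ref{l:ray} lands at a nearby fixed point, with $u=u_0\ne0$. Between its zeros $0$ and $u_0$, the function $E(\cdot,b)$ has exactly one critical point $u_1$, which is non-degenerate. As $\epsilon$ moves from $0$ to $E(u_1,b)$, the two fixed points stay simple until they merge into a double one. The first stays attracting, since its multiplier is non-negative and differs from $1$. So the final parameter is a simple parabolic point of $\partial H^{(n)}$.

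By stability, the ray lands at the second fixed point up to the merger. If it landed at a repelling point for the final parameter, stability would identify that point with the double fixed point, which is absurd. So it lands on the parabolic cycle.
\end{proof}

\section{Invisible and visible parabolic arcs}\label{s:vis}

\subsection{A criterion for invisibility}

\begin{lemma}[Stable Basins]\label{l:stable}
Let $\lambda_0$ be a simple parabolic parameter, and let $\xi$ be a sink such that $\partial B_\xi$ misses the parabolic cycle. For every $\delta>0$ and all $\lambda$ close enough to $\lambda_0$, the basin $B_\xi(\lambda)$ lies in the spherical $\delta$-neighborhood of $B_\xi(\lambda_0)$.
\end{lemma}

\begin{proof}
Let $f=f_{\lambda_0}$, and let $P$ be the closure of its postcritical set. This set is countable, and it meets the Julia set only in the parabolic cycle. So it misses the compact invariant set $\partial B_\xi$. On $\partial B_\xi$, the map $f$ strictly expands the hyperbolic metric of $\hat\C\setminus P$. Hence some iterate $f^m$ has spherical derivative greater than $4$ near $\partial B_\xi$.

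Let $\varphi:\D\to B_\xi$ be the inverse B\"ottcher map, and put $d=2^m$. Choose $r<1$ close to $1$, and then decrease $\delta$. By expansion, the following holds for all $\lambda$ near $\lambda_0$ and $r<|w|<1$: each point of the disc $D(\varphi(w^d),\delta)$ has exactly one $f_\lambda^m$-preimage in $D(\varphi(w),\delta)$.

Fix $s\in(r,1)$. For $\lambda$ near $\lambda_0$, the inverse B\"ottcher map $\varphi_\lambda$ is defined and $\delta$-close to $\varphi$ on $|w|<s$, as this takes only finitely many pull-backs from a neighborhood of $\xi$. For $r<|w|<s^{1/d}$, take the preimage of $\varphi_\lambda(w^d)$ in $D(\varphi(w),\delta)$. This extends $\varphi_\lambda$ holomorphically to $|w|<s^{1/d}$, and the extension is still $\delta$-close to $\varphi$. Repeating the step extends $\varphi_\lambda$ to $\D$ with the same bound. Its image is then all of $B_\xi(\lambda)$.
\end{proof}

\begin{proposition}[Invisibility Criterion]\label{p:inv}
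Suppose that, at one parameter of a parabolic arc $\cC$, the parabolic cycle misses $\partial B_\xi$ for every sink $\xi$.
\begin{enumerate}
\item No principal or capture component has a boundary point on $\cC$, and $\cC$ is invisible.
\item If $\lambda_0\in\cC$ is a limit of parameters at which the orbit of $c$ hits a sink, then each neighborhood of $\lambda_0$ meets infinitely many capture components.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{p:arc}, the hypothesis holds at every $\lambda_0\in\cC$. Let $H'$ be a principal or capture component. Over $H'$ the Julia set moves by isotopy and the critical orbit avoids it. So there are $k$ and $\xi$ with $f^k(c)\in B_\xi$ throughout $H'$. If $\lambda_0\in\partial H'$, then Lemma~\ref{l:stable} gives $f^k(c)\in\overline{B_\xi}$ at $\lambda_0$. This is impossible, since $f^k(c)$ lies in the parabolic basin. By Proposition~\ref{p:local}(2), only one Tricorn component touches $\cC$. Mandelbrot components do not touch the non-bifurcating sub-arc, by definition. This proves (1).

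By Lemma~\ref{l:stable} again, $c$ lies in no $B_\xi$ for parameters near $\lambda_0$. So the parameters in (2) eventually lie in capture components. By (1), no finite union of these accumulates at $\lambda_0$.
\end{proof}

\subsection{A limit formula}

We use Lavaurs' theorem in the following form \cite[\S3.2]{S00}. Let $F$, $z_0$, $\Phi$, $\Psi$ and $e_+$ be as in Section~\ref{s:arcs}. Suppose that $F_j\to F$, and that $F_j$ has a fixed point tending to $z_0$ with multiplier $e^{2\pi i\alpha_j}$. If integers $k_j\to+\infty$ satisfy $k_j-1/\alpha_j\to\ell\in\C$, then
\[
F_j^{k_j}\longrightarrow\Psi(\Phi+\ell-e_+)\quad\text{locally uniformly on }U.
\]
Given a parabolic arc, put $\Lambda(s+ih)=\lambda(h,s^{-2})$ for $s$ sufficiently negative.

\begin{lemma}[Limit of the Critical Orbit]\label{l:limit}
As $k\to\infty$, locally uniformly in $\zeta\in\C$,
\[
\Lambda(\zeta-k)\to\lambda(\im\zeta)\qquad\text{and}\qquad F^k(c)\big|_{\Lambda(\zeta-k)}\to\Psi_{\im\zeta}(\zeta).
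\]
\end{lemma}

\begin{proof}
The first limit is clear. For $t>0$, let $\rho=e^{2\pi i\alpha}$ be the multiplier with $\im\rho=2\pi\sqrt t$. By \eqref{e:index}, $\re\frac1{1-\rho}\to\tau/2$. Hence $1-\re\rho=O(t)$, and $\im\frac1{1-\rho}=\frac1{2\pi\sqrt t}+o(1)$. Comparing with $\frac1{1-\rho}=\frac i{2\pi\alpha}+\frac12+o(1)$ gives
\[
1/\alpha=t^{-1/2}+i\pi(1-\tau)+o(1).
\]
If $\zeta_k\to s+ih$, then along the parameters $\Lambda(\zeta_k-k)$ we get $k-1/\alpha\to s+e_+$. Since $\Phi(c)=ih$, Lavaurs' theorem gives the second limit.
\end{proof}

\subsection{A criterion for visibility}

\begin{proposition}[Visibility Criterion]\label{p:vis}
Suppose that, at one parameter of a parabolic arc $\cC$, a $g$-invariant internal ray of $B_\xi$ lands on the parabolic cycle. Then $\lambda(0)$ lies on the boundary of a principal or capture component, so $\cC$ is visible. On a given arc, at most one sink $\xi$ has such a ray.
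\end{proposition}

\begin{proof}
After applying an iterate of $f$ and the conjugacies $\Theta_h$, we have such a ray landing at $z_0$ for every $h$. Parametrize it by
\[
R_h(s)=\varphi_{\lambda(h)}\bigl(e^{2\pi i\theta}\exp(-4^{ns})\bigr),\qquad\text{so that } g(R_h(s))=R_h(s+\tfrac12).
\]
Let $\gamma_h(s)$ be the repelling coordinate of the backward orbit $R_h(s-m)$. Then $\gamma_h=\tilde\Theta_h\circ\gamma_0$ is continuous in $(s,h)$, and
\begin{equation}\label{e:glide}
\gamma_h(s+\tfrac12)=T(\gamma_h(s)).
\end{equation}
Rays from two sinks would give two disjoint $T$-invariant essential curves in $\C/\Z$. This is impossible because $T$ exchanges the ends of the cylinder, and the last assertion follows.

The same formulas make sense on the strip $|\im s|<1/(2n)$, whose points stay at bounded hyperbolic distance from the ray. There $\gamma_h$ is univalent and $\gamma_h(s+1)=\gamma_h(s)+1$. By Koebe's distortion theorem and \eqref{e:glide}, $|\im\gamma_h|$ is bounded on $\R$, independently of $h$. Therefore
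\[
Z=\{(s,h)\in\R/\Z\times\R:\ \im\gamma_h(s)=h\}
\]
is compact and separates the ends of the cylinder. By unicoherence of the sphere, some component $K$ of $Z$ also separates them.

The set $K$ meets its translate $K'$ by $(\frac12,0)$. Otherwise a highest point of $K'$ would lie in the upper component of the complement of $K$, and a lowest point in the lower one, although $K'$ is connected. At a common point, \eqref{e:glide} gives $h=-h$. So $K$ contains a point with $h=0$.

Put $\zeta(s,h)=\re\gamma_h(s)+ih$. The condition that $\Psi_h(\zeta(s,h))$ is attracted to $\xi$ defines an open subset of the cylinder. It contains $Z$, where $\zeta(s,h)=\gamma_h(s)$. Its component containing $K$ separates the ends, so it contains an essential loop based at a point with $h=0$. Lift this loop and apply $\zeta$. We obtain a path $\Gamma\subset\C$ from a real point $\zeta_0$ to $\zeta_0-m$, for some integer $m\ge1$, along which $\Psi_{\im\zeta}(\zeta)$ is attracted to $\xi$.

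By Lemma~\ref{l:limit}, for all large $j$ the point $c$ is attracted to $\xi$ at every parameter of $\Lambda(\Gamma-jm)$. These paths join end to end, so they lie in a single hyperbolic component. They contain the points $\Lambda(\zeta_0-jm)$, which tend to $\lambda(0)$. By Lemma~\ref{l:zero}, $\cC$ is visible.
\end{proof}

\section{Proof of Theorem \ref{t:newton}}\label{s:proof}

We use the component $H^{(n)}$ and the notation of Section~\ref{s:real}.

\subsection*{The three arcs}
Propositions~\ref{p:fold} and~\ref{p:vis} give a visible arc with a ray from $B_{-1}$. The reflection $a\mapsto-\bar a$ preserves $H^{(n)}$, and carries this arc to a visible arc with a ray from $B_1$. The two arcs are distinct by the last assertion of Proposition~\ref{p:vis}.

At $\mu_+$ we have $M'(x_+)<0$, so near $x_+$ the map $M$ reverses the sign of $\im x$. The basins $B_{\pm i\beta}$ are invariant, so \eqref{e:half} shows that $x_+$ is in neither closure. Their closures are invariant too, so they miss the whole cycle. Lemma~\ref{l:sym}(1) handles the other two sinks. By Proposition~\ref{p:inv}, the arc through $\mu_+$ is invisible. There are no further arcs by Proposition~\ref{p:three}. This proves (1).

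\subsection*{Nearby centers}
At $\mu_+$ we have $G(c)>c$, and $x_+$ is a double zero of $G(x)-x$. There is no other zero in $I_{\mu_+}\cap[c,1)$. Indeed, the first one would satisfy $0<G'\le1$, so it would belong to the parabolic cycle, whose other points are less than $c$. Thus the $G$-orbit of $c$ stays in $[c,x_+)$. For $\mu\in(\mu_+,\mu_*)$, \eqref{e:G} gives $G(x)>x$ on $I_\mu\cap[c,1)$, so the $G$-orbit of $c$ increases until it leaves $I_\mu$.

Fix $\mu'\in(\mu_+,\mu_*)$, and let $k$ exceed the exit time at $\mu'$. Increase $\mu$ from $\mu_+$ until $G^{k-1}(c)$ first reaches the right end of $I_\mu$. This happens no later than $\mu'$. Meanwhile $G^k(c)$ moves continuously from below $x_+$ to $+\infty$. So it meets each of two continuously moving points to the right of $I_\mu$: the sink $b\beta$, and the point $y\in(c,1)$ with $M(y)=-c$. Here $\mu'$ can be taken arbitrarily close to $\mu_+$.

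The first target gives infinitely many capture components near $\mu_+$, by Proposition~\ref{p:inv}(2). The second, for even $k$, gives $M^{nk+1}(c)=-c$. These parameters are centers of Tricorn components whose cycles contain $y$. They belong to infinitely many components, by Proposition~\ref{p:local}(3).

\subsection*{Invisibility of the nearby components}
Let $H'$ be one of these Tricorn components, and return to the coordinate $z$. For $a\in\overline{H'}$ the orbit of $c$ avoids $\hat\R$, by Lemma~\ref{l:sym}. So each point $N_a^j(c)$ stays in one half-plane as $a$ varies. In particular $N_a(c)\in\HH^+$, as at the center. Therefore
\[
W_a=\HH^+\cap N_a^{-1}(\HH^-)
\]
contains no critical point. Its components, which we call \emph{sheets}, are the images of branches of $N_a^{-1}$ on $\HH^-$ that vary continuously with $a$. For two continuously moving points of $W_a$, lying in the same sheet is thus an open and closed condition on $a\in\overline{H'}$.

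At the center, the sheet containing $y$ misses $B_{\pm1}$. To see this, note that in the coordinate $x$ its inverse branch is real, univalent and decreasing. So $M$ reverses the sign of $\im x$ on the whole sheet, and \eqref{e:half} applies.

For every $a\in\overline{H'}$, each of the sets $B_{\pm1}\cap W_a$ is a quarter-disc in the B\"ottcher coordinate. It is therefore connected and moves continuously. Consequently, for the infinitely many $j$ with $M^j(c)=y$ at the center, the point $N_a^j(c)$ lies in a sheet missing $B_{\pm1}$ for all $a\in\overline{H'}$.

At a simple parabolic parameter of $\partial H'$, these points converge to a parabolic point. This point and its image are non-real, so it too lies in a sheet missing $B_{\pm1}$. Sheets are open, so the parabolic cycle misses $\partial B_{\pm1}$. By Lemma~\ref{l:sym}(1) and Proposition~\ref{p:inv}, every arc of $H'$ is invisible. This proves (2). \qed

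\part{The family $\mathcal A_3$}

\section{Tongues and their bounded arcs}\label{s:tongue}

We take two facts from Bonifant, Buff and Milnor. The first is their description of the arc that appears in Theorem~\ref{t:antipode} \cite[\S6]{BBM3}.

\begin{enumerate}
\item[(A)] A tongue of period $2n$ has one bounded parabolic arc. For a parameter on it, the $2n$ immediate parabolic basins form a ring. Consecutive basins touch along a repelling cycle of period $2n$ contained in $\partial B_0\cap\partial B_\infty$. Each parabolic point lies on the boundary of only one basin of the ring.
\end{enumerate}

The second is \cite[Corollary 6.5, Theorems 6.8 and 6.13]{BBM1}. It applies to every simple parabolic parameter, since the Julia set is then connected \cite[Theorem 2.1]{BBM1} and locally connected \cite{TY}.

\begin{enumerate}
\item[(B)] The basin $U$ is a Jordan domain. Each point of $\partial B_0\cap\partial B_\infty$ is the landing point of an internal ray of $B_0$ and of one of $B_\infty$. If this intersection contains a periodic point, it is a single cycle.
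\end{enumerate}

The rays landing at such a periodic point are periodic. Indeed, their angles form a compact set that an iterate of doubling maps injectively into itself, and such a set is finite.

From now on, $\cC$ is the bounded arc of a tongue of period $2n$.

\begin{lemma}[Invisibility from a Repelling Cycle]\label{l:rep}
If $\partial B_0\cap\partial B_\infty$ contains a repelling cycle at a simple parabolic parameter, then the parabolic cycle misses $\partial B_0\cup\partial B_\infty$.
\end{lemma}

\begin{proof}
The map $g$ associated with the parabolic cycle fixes its points and exchanges $B_0$ with $B_\infty$. A parabolic point on one boundary would lie on both, contrary to (B).
\end{proof}

\begin{lemma}[The Equator Meets the Julia Set]\label{l:equator}
At every parameter of $\cC$, the curve $\Psi(\R)$ meets the Julia set $J$.
\end{lemma}

\begin{proof}
Otherwise it lies in a $g$-invariant Fatou component with $z_0$ on its boundary. The basins $B_0$ and $B_\infty$ are not $g$-invariant, so by (A) this component is $U$. The curves $\Psi(s)$ for $s\ll0$ and $\Phi^{-1}(s)$ for $s\gg0$ then lie in $U$, and cut a neighborhood of $z_0$ into two sectors. Since $U$ is a Jordan domain, one sector lies in $U$ near $z_0$. Since $g$ reverses orientation, it exchanges the sectors, so both do. Then $z_0$ is isolated in $J$, which is impossible.
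\end{proof}

\section{Proof of Theorem \ref{t:antipode}}\label{s:last}

A winding number now plays the part of the intermediate value theorem.

\begin{lemma}[Accumulation of Centers]\label{l:centers}
Let $y$ be either the zero $q$ of $f_q$ or the critical point $\sigma(c)$. The parameter $\lambda(0)\in\cC$ is a limit of parameters at which the orbit of $c$ hits $y$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. By Lemma~\ref{l:equator} at height $\epsilon$, the open set $W=\{|\im\tilde\Theta_\epsilon|<\epsilon\}$ meets $\Psi_0^{-1}(J)$. The set $\Psi_0^{-1}(J)$ is nowhere locally contained in a line, because every Julia point is on the boundary of three basins. Both sets are $T$-invariant, so they meet in $\HH^+$. Iterated preimages of $y$ accumulate everywhere on $J$. So there are $\zeta_0\in W\cap\HH^+$ and $m$ with $f^m(\Psi_0(\zeta_0))=y$.

Put $\zeta_h=\tilde\Theta_h(\zeta_0)$. This is a zero of $P_h=f^m\circ\Psi_h-y$, where $f$ and $y$ are taken at $\lambda(h)$. The zero is simple, because $y$ is not postcritical. The function $\im\zeta_h-h$ is positive at $h=0$ and negative at $h=\epsilon$. For small $\delta$, choose $[h_0,h_1]\subset[0,\epsilon]$ on which it passes from $\delta$ to $-\delta$ and stays between these values. Let
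\[
D=\{s+ih:\ h_0\le h\le h_1,\ |s-\re\zeta_h|\le\delta\}.
\]
The map $\zeta\mapsto\zeta-\zeta_{\im\zeta}$ sends the four sides of $D$ to the corresponding sides of the square $[-\delta,\delta]^2$. For small $\delta$, the function $P_{\im\zeta}(\zeta)$ is the product of this map and a continuous non-vanishing function on $D$. So it winds once around $0$ along $\partial D$.

By Lemma~\ref{l:limit}, the same holds for $\zeta\mapsto\bigl(f^m(F^k(c))-y\bigr)\big|_{\Lambda(\zeta-k)}$ when $k$ is large. This function therefore has a zero in $D$. Let $k\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:antipode}]
By (A) and Lemma~\ref{l:rep}, Proposition~\ref{p:inv} applies to $\cC$, so $\cC$ is invisible. The point $\lambda(0)$ lies on the non-bifurcating sub-arc by Lemma~\ref{l:zero}. Lemma~\ref{l:centers} with $y=q$, together with Proposition~\ref{p:inv}(2), gives infinitely many capture components in each neighborhood of it.

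With $y=\sigma(c)$ we obtain Tricorn components $H_j$ whose centers tend to $\lambda(0)$. By Proposition~\ref{p:local}(3), their periods tend to infinity. It remains to show that $H_j$ is invisible and bounded for large $j$.

At $\lambda(0)$, choose rays of $B_0$ and $B_\infty$ that land together on the repelling cycle in (A). Let $p$ be a common period of the two rays. For large $j$, they still land together at the center of $H_j$, by stability, and the period of $H_j$ exceeds $p$. By Lemma~\ref{l:sym}(3) and (4), both rays then land at repelling points throughout $\overline{H_j}$. Stability makes landing together an open and closed condition on this connected set.

Hence, throughout $\overline{H_j}$, the set $\partial B_0\cap\partial B_\infty$ contains a repelling cycle of period at most $p$. By Lemma~\ref{l:rep} and Proposition~\ref{p:inv}, $H_j$ is invisible. If $H_j$ were a tongue, then on its bounded arc (A) would give a second cycle in $\partial B_0\cap\partial B_\infty$, of period greater than $p$. This contradicts (B), so $H_j$ is bounded.
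\end{proof}

\end{document}
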